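# Critical order, dimension and Hölder exponent of functions with a prescribed spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

Kolwankar and Gangal found that the Weierstrass function has critical order of local fractional differentiability $2-s$ at every point, where $s$ is the box dimension of its graph. We determine all sets of frequencies for which this identity holds. For a closed set $\Lambda\subset[0,\infty)$, it is true of every bounded continuous function with spectrum in $\Lambda$ if and only if two conditions are met. When the frequencies are separated, the conditions say that there are $R^{o(1)}$ of them below $R$, and $o(\log R)$ of them in $[R,R+\log R]$. In general, the second count is replaced by the degree of a Chebyshev polynomial.

The first condition alone characterizes the spectra for which the Hölder exponent on an interval determines the dimension. The second alone characterizes those for which mean-square smoothness propagates from one interval to all others. A third condition decides when the critical order equals the pointwise Hölder exponent.

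## 1. Motivation and Overview

Hardy [4] showed that the function

$$W_\lambda(x)=\sum_{k\ge1}\lambda^{(s-2)k}\sin\lambda^kx,\qquad \lambda>1,\quad 1<s<2,$$

has no finite derivative at any point. The local fractional derivative (LFD) measures how far it is from having one. The central result of Kolwankar's thesis [1], obtained with Gangal [2], is that the critical order of $W_\lambda$ is $2-s$ everywhere. The upper bound is proved there for large $\lambda$. The thesis then proposes general relations between the critical order, the box dimension and the Hölder exponent.

Three different statements are involved:

- The critical order is two minus the dimension of the graph.
- The smoothness is the same at all places.
- The critical order is the pointwise Hölder exponent.

None of them is true of all continuous functions. Riemann's series $\sum n^{-2}\sin\pi n^2x$, for instance, is not Hölder of any order above $1/2$, yet its graph has box dimension $5/4$ [11]. So one may ask which property of the frequencies $\lambda^k$ is responsible.

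We answer this with necessary and sufficient conditions. The spectrum may be any closed set, and no self-similarity or regularity of the amplitudes is assumed. The threshold is narrow. The identity holds for all series with frequencies $2^j+l$, $0\le l\le j/\log j$, and it fails for some series with frequencies $2^j+l$, $0\le l\le j$.

Sections 2 and 3 contain definitions and earlier work. Section 4 treats the dimension, and Section 5 pointwise behavior. The longer proofs are in the appendices.

## 2. Introduction

### 2.1 Dimension and Hölder exponents

Throughout, $f$ is real, bounded and continuous on $\mathbb R$. Intervals $I,J$ are compact and of positive length. Orders and exponents are truncated at 1. For $1\le p\le\infty$ put

$$\omega_p(\delta;I)=\sup_{0<\tau\le\delta}\|f(\cdot+\tau)-f\|_{L^p(I\cap(I-\tau))},$$

$$H_p(I)=\sup\{\gamma\in[0,1]:\omega_p(\delta;I)=O(\delta^\gamma)\}.$$

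Thus $H_\infty(I)$ is the Hölder exponent on $I$, and $H_2(I)$ is the mean-square exponent. Clearly $H_\infty\le H_2\le H_1$.

Let $N_\delta(I)$ be the number of squares of the $\delta$-mesh that meet the graph over $I$, and let $D(I)$ be the upper box dimension of this graph. Counting column by column gives

$$c\,(\omega_1(\delta;I)+\delta)\le\delta^2N_\delta(I)\le C\,(\omega_\infty(\delta;I)+\delta),\tag{1}$$

and hence

$$H_\infty(I)\le 2-D(I)\le H_1(I).\tag{2}$$

The *spectrum* of a bounded function is the support of its distributional Fourier transform. For closed $\Lambda\subset[0,\infty)$, let $B_\Lambda$ consist of all $f$ with spectrum in $\pm\Lambda=\Lambda\cup(-\Lambda)$.

### 2.2 Summary of earlier results

**Critical order.** Kolwankar and Lévy Véhel [3] showed that the critical order is the local, rather than the pointwise, Hölder exponent.

**Dimension.** The box dimension of self-similar sums $\sum a^n\phi(b^nx)$ was found by Kaplan, Mallet-Paret and Yorke [5] and by Hu and Lau [6]. For analytic $\phi$ and integer $b$, the Hausdorff dimension was found by Shen [7] (cosine) and by Ren and Shen [8]. Real $b$ is treated by Liu [9], who credits the cosine case to Iuzhakov. Barański [10] handled frequencies with $b_{n+1}/b_n\to\infty$. Each of these results concerns a particular family of series.

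**Gap theorems.** Results of Wiener, Ingham [12], Noble [13] and Kennedy transfer smoothness from one interval to the whole line when the gaps tend to infinity; see [14]. M. and S. Izumi [15] and Jaffard [16] bound the pointwise exponent in terms of the gaps. These are sufficient conditions. Windows of logarithmic length also occur in Noble's condition and in the interpolation theory of Ehrenpreis and Berenstein–Taylor [17].

We use the following classical inequalities.

- *Bernstein.* If $g$ is bounded with spectrum in $[-a,a]$, then $\|g'\|_\infty\le a\|g\|_\infty$.
- *Ingham [12].* If the real numbers $\xi_n$ are $d$-separated, then $\int_I|\sum c_ne^{i\xi_nx}|^2dx\le C\sum|c_n|^2$, with $C=C(d,|I|)$. The reverse inequality holds when $|I|>2\pi/d$.
- *Halász, Kós and Erdélyi [18, Theorem 2.4].* If $P$ is a linear combination of $n$ exponentials $e^{i\xi x}$ with real $\xi$, then

$$\|P\|_{L^\infty(I)}\le(\pi n/2)^2|I|^{-1}\|P\|_{L^1(I)}.\tag{3}$$

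Letting frequencies coalesce extends (3) to sums $\sum p_m(x)e^{i\xi_mx}$, with polynomials $p_m$ such that $\sum(1+\deg p_m)\le n$.

## 3. Local Fractional Derivatives

**Definition 1** ([1, 2])**.** For $0<q<1$, the LFD of $f$ at $y$ is

$$\mathbb D^qf(y)=\lim_{x\downarrow y}\frac1{\Gamma(1-q)}\frac d{dx}\int_y^x\frac{f(t)-f(y)}{(x-t)^q}\,dt,$$

when the limit exists and is finite. The *critical order* $\alpha(y)$ is the supremum of those $q\in[0,1]$ for which the LFDs of all orders in $(0,q)$ exist at $y$.

The next lemma is the one-sided form of the theorem in [3].

**Lemma 1.** $\alpha(y)=\lim_{r\downarrow0}H_\infty([y,y+r])$.

**Proof.** Take $y=0$ and $f(0)=0$, and write $\mathcal I^q$ for the Riemann–Liouville integral. If $\mathbb D^qf(0)$ exists, then $\mathcal I^{1-q}f$ has a bounded derivative $g$ on some $(0,r]$. So $\mathcal I^{1-q}f=\mathcal I^1g$. Applying $\mathcal I^q$ and differentiating gives $f=\mathcal I^qg$, which is $q$-Hölder on $[0,r]$.

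Conversely, let $f$ be $\gamma$-Hölder on $[0,r]$ with $\gamma>q$. By Marchaud's formula [19, §13.1], the derivative in Definition 1 equals

$$\frac1{\Gamma(1-q)}\Big(\frac{f(x)}{x^q}+q\int_0^x\frac{f(x)-f(t)}{(x-t)^{1+q}}\,dt\Big)=O(x^{\gamma-q}).\qquad∎$$

## 4. Fractional Differentiability of Functions with Sparse Spectrum

### 4.1 Two conditions on the spectrum

The spectrum of $W_\lambda$ has few points below a given height, and few points close to any one frequency. We make both features precise.

**Definition 2.** Let $K(R)$ be the number of integers $m\in[0,R]$ for which $[m,m+1]$ meets $\Lambda$. Put

$$\Lambda_R=\{u\in[0,1]:R+u\log R\in\Lambda\}.$$

Let $\kappa(R)$ be the least degree of a monic polynomial $p$ with $|p|\le1/R$ on $\Lambda_R$. The two conditions are:

> **(A)** $K(R)=O(R^\varepsilon)$ for every $\varepsilon>0$.
>
> **(B)** $\kappa(R)=o(\log R)$.

Chebyshev's polynomials show that $\kappa(R)=O(\log R)$ for every $\Lambda$. Also $\kappa(R)\le\#\Lambda_R$. Replacing the zeros of $p$ by their real parts, we may always take them to be real.

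**Lemma 2.** If $\Lambda$ is $d$-separated, then (B) holds if and only if $\#(\Lambda\cap[R,R+\log R])=o(\log R)$.

**Proof.** One direction follows from $\kappa(R)\le\#\Lambda_R$. For the other, suppose $\#\Lambda_R\ge c\log R$, and put $k=\kappa(R)$. If $k\ge\#\Lambda_R$, then $k\ge c\log R$. Otherwise $\Lambda_R$ contains $k+1$ points at mutual distances at least $\sigma=cd/(2k+2)$. Lagrange's formula for the leading coefficient of $p$ gives

$$1\le\frac1R\,\frac{2^k}{k!\,\sigma^k}\le\frac1R\Big(\frac{4e}{cd}\Big)^k .$$

In either case $k\ge c'\log R$, with $c'>0$ depending only on $c$ and $d$. ∎

### 4.2 Equivalence between critical order and dimension

**Theorem 1.** For a closed set $\Lambda\subset[0,\infty)$, the following are equivalent.

1. $\Lambda$ satisfies (A) and (B).
2. For every $f\in B_\Lambda$, every point $x$ and every interval $I$,
$$\alpha(x)=2-D(I).$$
3. $\alpha(0)=2-D([-1,1])$ for every absolutely convergent trigonometric series in $B_\Lambda$.

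When these hold, $D(I)$ is also the packing dimension of the graph over $I$.

Each of the two conditions has a meaning of its own.

**Theorem 2.** Condition (A) holds if and only if $D(I)=2-H_\infty(I)$ for all $f\in B_\Lambda$ and all $I$. In that case $H_1(I)=H_\infty(I)$.

**Theorem 3.** Condition (B) holds if and only if $H_2(I)$ is independent of $I$ for every $f\in B_\Lambda$.

**Proof of Theorems 2 and 3.** See Appendices A and B for sufficiency, and Appendix C for necessity.

**Proof of Theorem 1.** Assume 1. By Theorem 2, $H_\infty(I)=H_2(I)=2-D(I)$. By Theorem 3 this number does not depend on $I$, and by Lemma 1 it equals $\alpha(x)$. This is statement 2, which implies 3. The examples in Appendix C show that 3 implies 1.

Finally, every nonempty relatively open part of the graph over $I$ has upper box dimension $D(I)$. The packing dimension is therefore $D(I)$ [20, Corollary 3.9]. ∎

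### 4.3 Examples

**Corollary 1.** Let $0<\lambda_1<\lambda_2<\cdots$ be separated. Suppose that $\log\lambda_n/\log n\to\infty$ and that $[R,R+\log R]$ contains $o(\log R)$ of the $\lambda_n$. If $f=\sum a_n\sin(\lambda_nx+\theta_n)$ with $\sum|a_n|<\infty$, then for all $x$ and $I$,

$$\alpha(x)=2-D(I)=\min\Big\{1,\ \liminf_{n\to\infty}\frac{\log(1/|a_n|)}{\log\lambda_n}\Big\}.$$

If either hypothesis on the growth or clustering of the $\lambda_n$ fails, the first equality fails for some such $f$.

**Proof.** By Lemma 2, the two hypotheses are (A) and (B). So only the second equality needs proof. If $0<\gamma$ is less than the right side, then $\sum|a_n|\lambda_n^\gamma<\infty$, and $f$ is $\gamma$-Hölder.

Conversely, let $0<\gamma<\alpha(x)$. Then $f$ is $\gamma$-Hölder on every interval. Apply the reverse Ingham inequality to $f(\cdot+\pi/\lambda_n)-f$ on a fixed long interval. It gives $|a_n|=O(\lambda_n^{-\gamma})$. ∎

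Taking $\lambda_n=\lambda^n$ recovers the theorem of [1, 2] for every $\lambda>1$ and all phases.

**Corollary 2.** Let $b_n>0$ satisfy $\inf b_{n+1}/b_n>1$, and let $\sum|a_n|<\infty$. Let $\phi_n$ be real and $2\pi$-periodic, with $\sup_n\|\phi_n^{(N)}\|_\infty<\infty$ for each $N\ge0$. Then $f=\sum a_n\phi_n(b_nx)$ satisfies $\alpha(x)=2-D(I)$ for all $x$ and $I$, whatever cancellations occur between its terms.

**Proof.** The Fourier coefficients of the $\phi_n$ decay uniformly faster than any power. So there are $M_n=b_n^{o(1)}$ with $\sum_{|m|>M_n}|m\hat\phi_n(m)|\le1/b_n$. Deleting these harmonics changes $f$ by a Lipschitz function, which affects neither $\alpha$ nor $D$.

The remaining spectrum $\{mb_n:0\le m\le M_n\}$ satisfies (A). If $mb_n\in[R,R+\log R]$, then $R^{1-o(1)}\le b_n\le2R$. This leaves $o(\log R)$ values of $n$, each with at most one $m$. Hence (B) holds. ∎

Two further examples locate the threshold.

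- The set $\{2^j+l:l\in\mathbb Z,\ 0\le l\le d_j\}$ satisfies both conditions exactly when $d_j=o(j)$. It may contain arbitrarily long runs of integers, so the classical gap theorems do not apply to it.
- The union of the bands $[2^j,2^j+d_j]$ has the same threshold. Indeed, the least maximum of a monic polynomial of degree $k\ge1$ on an interval of length $\ell$ is $2(\ell/4)^k$.

### 4.4 Some remarks

1. The dimension formula holds scale by scale. Under (A) and (B), if $\alpha>0$, then for all $I$ and $J$,
$$N_\delta(I)=\delta^{-2+o(1)}\big(\omega_\infty(\delta;J)+\delta\big).\tag{4}$$
This also determines the lower box dimension. The proof is in Appendix B.

2. Theorem 1 does not contain the Hausdorff dimension results of [7–9], and it has no Hausdorff analogue for any unbounded $\Lambda$. Following an idea of Besicovitch and Ursell (see [10]), choose $\lambda_j\in\Lambda$ with $\lambda_1\ge2$ and $\lambda_{j+1}\ge\lambda_j^{j+1}$. Put $f=\sum\lambda_j^{-1/2}\cos\lambda_jx$. Then $f(0)-f(1/\lambda_j)\ge c\lambda_j^{-1/2}$, so $\alpha(0)\le1/2$. But $\omega_\infty(\delta;I)\le\delta^{1-o(1)}$ along $\delta=\lambda_j^{-1/2}$, so the graph has Hausdorff dimension 1.

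## 5. Pointwise Behavior

Let $h(y)$ be the supremum of those $\gamma\in[0,1]$ for which $f(y+t)-f(y)=O(|t|^\gamma)$ as $t\to0$. The relevant condition is:

> **(C)** For each $\varepsilon>0$, any two sufficiently large points $\lambda<\lambda'$ of $\Lambda$ satisfy $\lambda'-\lambda\le\lambda^{-1+\varepsilon}$ or $\lambda'-\lambda\ge\lambda^{1-\varepsilon}$.

**Theorem 4.** We have $\alpha(y)=h(y)$ for all $f\in B_\Lambda$ and all $y$ if and only if (C) holds. Condition (C) implies (A) and (B).

**Proof.** See Appendix D.

For separated spectra, the sufficiency of (C) is essentially contained in [15, 16]. The set $\{2^j,2^j+1:j\ge1\}$ satisfies (A) and (B) but not (C). For such a spectrum the critical order always gives the dimension, but it may differ from the pointwise exponent.

## 6. Concluding Remarks

- The identity between critical order and box dimension is a property of the spectrum, and (A) and (B) describe it completely.
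- Condition (A) is exactly what forces the exponents $H_p$ to agree for all $p$. Condition (B) is the sharp form of the gap theorem for the mean-square exponent.
- If only the constancy of the critical order is required, we do not know the exact condition on $\Lambda$. The corresponding problems for directional LFDs in several variables also remain open here.

## Appendix A: Two inequalities for band-limited functions

In this appendix $g$ is complex valued with $|g|\le1$, and $L=\log R$. All $o(1)$ terms are uniform in $g$ as $R\to\infty$.

**Proposition A.** Assume (A), and fix $I$ and $\varepsilon>0$. If $R$ is large and $g$ has spectrum in $\pm\Lambda\cap[-R,R]$, then

$$\|g\|_{L^\infty(I)}\le R^\varepsilon\|g\|_{L^1(I)}+R^{-1}.$$

**Proof.** A smooth partition of unity in frequency gives $g=\sum_me^{imx}G_m(x)$. Each $G_m$ has spectrum in $[-1,1]$ and $\|G_m\|_\infty\le C$. By (A), at most $R^{o(1)}$ of the $G_m$ are nonzero.

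By Bernstein's inequality, all derivatives of $G_m$ are bounded by $C$. Replace $G_m$ by its Taylor polynomial of degree $d=\lceil L\rceil$ at a point of $I$. The error on $I$ is at most $C|I|^{d+1}/(d+1)!$, which decays faster than any power of $R$. Thus $g=P+O(R^{-2})$ on $I$, where (3) applies to $P$ with $n\le R^{o(1)}$. ∎

**Proposition B.** Assume (B), and fix $I$, $J$ and $\varepsilon>0$. If $R$ is large and $g$ has spectrum in $\pm\Lambda\cap\{R^\varepsilon\le|\xi|\le R\}$, then

$$\|g\|_{L^2(I)}\le R^\varepsilon\|g\|_{L^2(J)}+R^{-1}.$$

**Proof.** Let $J_0$ be the middle third of $J$, let $\rho=|J_0|$, and let $I'$ be the $\rho$-neighborhood of $I$.

*Step 1: windows.* We use a cutoff of Ehrenpreis type. Put $n=\lceil4L\rceil$, $W=2en/\rho$ and

$$\varphi(x)=\frac{\sin(Wx/2)}{\pi x}\Big(\frac{\sin(ex/\rho)}{ex/\rho}\Big)^n .$$

Its Fourier transform is the indicator of $[-W/2,W/2]$, convolved $n$ times with the uniform probability measure on $[-W/2n,W/2n]$. Hence $\hat\varphi\ge0$, its support lies in $[-W,W]$, and $\sum_m\hat\varphi(\xi-mW)=1$. Moreover $|\varphi|\le\varphi(0)=W/2\pi$, and

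$$\int_{|x|\ge\rho}|\varphi|\le\frac W\pi\int_\rho^\infty\Big(\frac\rho{ex}\Big)^ndx\le2R^{-4},\qquad\|\varphi\|_1=O(L).\tag{5}$$

Put $\varphi_m(x)=e^{imWx}\varphi(x)$ and $g_m=g*\varphi_m$. Then $g=\sum g_m$, with at most $R$ nonzero terms, and $\|g_m\|_\infty=O(L)$.

*Step 2: an approximate recurrence.* Fix $m$, and let $E$ be the spectrum of $g_m$. It lies in an interval of length $2W=O(L)$, on one side of the origin. By symmetry, suppose that $E\subset\Lambda$.

Cover $E$ by $O(1)$ intervals $[R_i,R_i+\log R_i]$ with $R^\varepsilon\le R_i\le R$. For each $i$, take the zeros of the polynomial that defines $\kappa(R_i)$. Transfer them to the variable $\xi=R_i+u\log R_i$, and repeat each one $\lceil4/\varepsilon\rceil$ times. By (B), this gives $k_i=o(L)$ real numbers $\zeta$ such that

$$\prod_\zeta|\xi-\zeta|\le L^{k_i}R^{-4}\qquad\text{for }\xi\in E\cap[R_i,R_i+\log R_i].$$

Join these lists, and add arbitrary real numbers to obtain $\zeta_1,\dots,\zeta_k$, where $1\le k=o(L)$ does not depend on $m$. Put

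$$\tau=\rho/k,\qquad z_j=e^{i\tau\zeta_j},\qquad Q(z)=\prod_{j\le k}(z-z_j),\qquad q(\xi)=Q(e^{i\tau\xi}).$$

Since $k=o(L)$, we have $k\log(\rho L/k)=o(L)$. Therefore

$$|q|\le a:=2^k\max(1,\tau L)^kR^{-4}=R^{-4+o(1)}\quad\text{on }E,$$

$$|q'|\le b:=\rho2^k=R^{o(1)}\quad\text{on }\mathbb R.$$

Choose a smooth $\psi$, with values in $[0,1]$, that equals 1 near $E$, is supported within $a/b$ of $E$, and has $|\psi'|\le Cb/a$. Then $\mu=q\psi$ satisfies $|\mu|\le2a$ and $|\mu'|\le Cb$, and its support has length $O(L)$. By Cauchy–Schwarz and Plancherel, its inverse Fourier transform satisfies

$$\|\check\mu\|_1\le C(\|\mu\|_2\|\mu'\|_2)^{1/2}\le C(abL)^{1/2}.$$

Let $T$ be the translation $Tg(x)=g(x+\tau)$. Then $Q(T)g_m=g_m*\check\mu$, so

$$\|Q(T)g_m\|_\infty\le R^{-2+o(1)}.\tag{6}$$

*Step 3: propagation within a window.* This step follows Turán's method [21]. Newton's interpolation formula gives, for integers $M\ge0$,

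$$z^M=\sum_{j<k}c_j\prod_{i\le j}(z-z_i)+S(z)Q(z).$$

Here $c_j$ is the complete symmetric polynomial of degree $M-j$ in $z_1,\dots,z_{j+1}$, and $S$ is the one of degree $M-k$ in $z_1,\dots,z_k,z$. They have $\binom Mj$ and $\binom Mk$ monomials respectively. So the first sum is a polynomial of degree less than $k$ whose coefficients have absolute sum at most $3^M$. The coefficients of $S$ have absolute sum at most $2^M$.

Let $\Delta$ be the initial subinterval of $J_0$ of length $\tau$. Its translates by $0,\tau,\dots,(k-1)\tau$ tile $J_0$. Substituting $T$ for $z$ gives

$$\|g_m\|_{L^2(\Delta+M\tau)}\le3^M\|g_m\|_{L^2(J_0)}+2^M\tau^{1/2}\|Q(T)g_m\|_\infty .$$

The same argument works toward the left, because $\prod(T^{-1}-z_j^{-1})$ differs from $Q(T)$ by a translation and a unimodular factor. Covering $I'$ requires only $M=O(k)=o(L)$. With (6), we get

$$\|g_m\|_{L^2(I')}\le R^{o(1)}\big(\|g_m\|_{L^2(J_0)}+R^{-2}\big).\tag{7}$$

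*Step 4: summing the windows.* By (5), $g_m=(g1_J)*\varphi_m+O(R^{-4})$ on $J_0$. Since $\sum_m|\hat\varphi_m|^2\le1$, Plancherel's theorem gives

$$\sum_m\|g_m\|^2_{L^2(J_0)}\le2\|g\|^2_{L^2(J)}+O(R^{-7}).\tag{8}$$

For $y\in I$, put $w(x)=\varphi(x-y)/\varphi(0)$. Then $|w|\le1$, and $w\ge\cos1$ on $[y-1/W,y+1/W]$. Each frequency lies in at most five of the spectra of the functions $wg_m$. Hence, using (5),

$$\|wg\|_2^2\le5\sum_m\|wg_m\|_2^2\le5\sum_m\|g_m\|^2_{L^2(I')}+R^{-3+o(1)}.$$

Cover $I$ by $O(L)$ such intervals and apply (7) and (8). This yields

$$\|g\|^2_{L^2(I)}\le R^{o(1)}\big(\|g\|^2_{L^2(J)}+R^{-3}\big).\qquad∎$$

## Appendix B: Sufficiency in Theorems 2 and 3

Fix $\eta\in C_c^\infty(0,1)$ with integral 1, and put

$$M_\delta f(x)=\int f(x+\delta y)\eta(y)\,dy,\qquad u_\delta=\delta\,\partial_\delta M_\delta f,\qquad v_\delta=\delta\,\partial_xM_\delta f .$$

Let $w_\delta$ stand for either $u_\delta$ or $v_\delta$. It has the form $\int f(x+\delta y)\sigma(y)\,dy$, where $\sigma=-(y\eta)'$ or $\sigma=-\eta'$ has mean zero. Minkowski's inequality gives

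$$\|w_\delta\|_{L^p(I_0)}\le C\omega_p(\delta;I)\qquad\text{if }I_0+[0,\delta]\subset I.\tag{9}$$

Since $M_\delta f-f=\int_0^\delta u_t\,dt/t$, it also gives

$$\omega_p(\delta;I)\le2\int_0^\delta\|u_t\|_{L^p(I)}\frac{dt}t+\|v_\delta\|_{L^p(I)}.\tag{10}$$

Let $\chi$ be a real even Schwartz function with $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$. Write $\chi_S(x)=S\chi(Sx)$. For small $\varepsilon>0$, take $R=2\delta^{-2}$ and

$$g=w_\delta*(\chi_{R/2}-\chi_{R^\varepsilon}).$$

Then $g$ is bounded uniformly in $\delta$, and its spectrum lies in $\pm\Lambda\cap\{R^\varepsilon\le|\xi|\le R\}$.

From $\|w_\delta'\|_\infty\le C/\delta$ we get $\|w_\delta-w_\delta*\chi_{R/2}\|_\infty\le C\delta$. Since $f*\chi_S$ has Lipschitz constant $O(S)$ and $\sigma$ has mean zero, $\|w_\delta*\chi_{R^\varepsilon}\|_\infty\le C\delta R^\varepsilon$. Thus $\|w_\delta-g\|_\infty\le C\delta^{1-2\varepsilon}$. Propositions A and B now give, for small $\delta$,

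$$\|w_\delta\|_{L^\infty(I)}\le C\delta^{-4\varepsilon}\big(\|w_\delta\|_{L^1(I)}+\delta\big)\qquad\text{under (A)},\tag{11}$$

$$\|w_\delta\|_{L^2(I)}\le C\delta^{-4\varepsilon}\big(\|w_\delta\|_{L^2(J)}+\delta\big)\qquad\text{under (B)}.\tag{12}$$

*Theorem 2.* Let $0<\gamma<H_1(I)$ and $4\varepsilon<\gamma$. Let $I_0$ be the left two thirds of $I$. By (9) and (11), $\|w_\delta\|_{L^\infty(I_0)}=O(\delta^{\gamma-4\varepsilon})$. By (10), $f$ is $(\gamma-4\varepsilon)$-Hölder on $I_0$. Reflection gives the same on the right two thirds. Hence $H_\infty(I)=H_1(I)$, and (2) completes the proof.

*Theorem 3.* Let $0<\gamma<H_2(J)$ and $4\varepsilon<\gamma$. Use (9) and (12), with the left half of $J$ in place of $J$, and then use (10). This gives $H_2(I)\ge\gamma-4\varepsilon$. So $H_2(I)\ge H_2(J)$, and the two intervals can be exchanged.

*Formula (4).* Apply (11), (12), (11) and (9) in turn. For $t\le\delta$ they give

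$$\|w_t\|_{L^\infty(I)}\le Ct^{-12\varepsilon}\big(\omega_1(\delta;J)+\delta\big).$$

Fix $0<\gamma<\alpha$. In (10), use this bound for $t\ge\delta^{1/\gamma}$, and use $\|u_t\|_{L^\infty(I)}\le Ct^\gamma$ for smaller $t$. We obtain $\omega_\infty(\delta;I)\le\delta^{-o(1)}(\omega_1(\delta;J)+\delta)$ for all $I$ and $J$. With (1), this proves (4). ∎

## Appendix C: Necessity in Theorems 1, 2 and 3

Throughout this appendix, $I=[-1,1]$.

### C.1 Failure of (A)

Pigeonholing over dyadic intervals gives $\beta\in(0,1)$ and numbers $R_j\ge2$ with $R_{j+1}\ge2R_j$, with the following property. Each $\Lambda\cap[R_j,2R_j]$ contains a 1-separated set $S_j$ of at least $R_j^\beta$ points. Put

$$P_j(x)=\frac1{\#S_j}\sum_{\lambda\in S_j}\cos\lambda x,\qquad f=\sum_jR_j^{-1/2}P_j .$$

Every term of $f(0)-f(x)$ is nonnegative, so $f(0)-f(1/R_j)\ge(1-\cos1)R_j^{-1/2}$. Hence $\alpha(0)\le1/2$ and $H_\infty(I)\le1/2$.

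Ingham's upper bound gives $\int_I|P_j'|\le CR_j^{1-\beta/2}$. Choose $\theta\in(1/2,1)$ with $\theta(1-\beta/2)<1/2$. The sum of the oscillations of $P_j$ over the $\delta$-cells of $I$ is at most

$$C\min\big(\delta^{-1},R_j^{1-\beta/2}\big)\le C\delta^{\theta-1}R_j^{\theta(1-\beta/2)}.$$

Summing with the weights $R_j^{-1/2}$ gives $N_\delta(I)=O(\delta^{\theta-2})$. Thus $2-D(I)\ge\theta>1/2$, which exceeds both $\alpha(0)$ and $H_\infty(I)$.

### C.2 Failure of (B)

There are $c\in(0,1)$ and large numbers $R_j$, with $R_{j+1}\ge R_j^{12}$, such that $\kappa(R_j)>c\log R_j$. Fix $j$, and write $R=R_j$, $L=\log R$ and $k=\lfloor cL/12\rfloor$.

Every monic polynomial of degree $k$ exceeds $R^{-1/12}$ in modulus somewhere on $\Lambda_R$. Otherwise its twelfth power would give $\kappa(R)\le cL$. In particular, $\Lambda_R$ has more than $k$ points.

Choose Fekete points $u_0,\dots,u_k\in\Lambda_R$, that is, points maximizing $\prod_{l<m}|u_l-u_m|$. By maximality,

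$$\prod_{m\ne l}|u_l-u_m|=\max_{u\in\Lambda_R}\prod_{m\ne l}|u-u_m|>R^{-1/12}.$$

Consider the divided difference

$$G(z)=\sum_{l=0}^k\frac{e^{iu_lz}}{\prod_{m\ne l}(u_l-u_m)}=\frac{(iz)^k}{k!}\int_0^1e^{iuz}\,d\nu(u).$$

The second expression is the Hermite–Genocchi formula, in which $\nu$ is a probability measure. The first expression shows that $|G|$ and $|G'|$ are at most $B:=(k+1)R^{1/12}$ in the closed upper half-plane. The second shows that

$$|G(x)|\le(e|x|/k)^k\quad(x\in\mathbb R),\qquad|G(ik)|\ge\frac{k^ke^{-k}}{k!}\ge\frac1{e\sqrt k}.$$

The interval $[-k,k]$ has harmonic measure $1/2$ at $ik$. The two-constants theorem therefore gives $\max_{[-k,k]}|G|\ge1/(e^2kB)$.

Put

$$g_j(x)=G(Lx)/B,\qquad P_j(x)=e^{iRx}g_j(x),\qquad f=\sum_jR_j^{-1/12}\operatorname{Re}P_j .$$

The frequencies of $P_j$ lie in $\Lambda$, and its coefficients have absolute sum at most 1. So $f$ is an absolutely convergent series in $B_\Lambda$. Note that $|g_j'|\le L$ and $|P_j'|\le2R$.

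*Smoothness near the origin.* There is $r>0$, depending only on $c$, such that $|P_j|\le(eLr/k)^k\le1/R$ on $J=[-r,r]$ for all $j$. For $x,y\in J$ we then have

$$|P_j(x)-P_j(y)|\le\min(2/R,\,2R|x-y|)\le2|x-y|^{1/2}.$$

Hence $H_2(J)\ge H_\infty(J)\ge1/2$, and $\alpha(0)\ge1/2$.

*Roughness on $I$.* There is a point $x_j$ with $|x_j|\le k/L\le1/12$ such that

$$|g_j(x_j)|\ge b:=1/(e^2kB^2)=R^{-1/6-o(1)}.$$

On $[x_j,x_j+b/(10L)]$ we have $|g_j-g_j(x_j)|\le b/10$. The number of periods of $e^{iRx}$ in this interval tends to infinity with $j$. So the integral of $|\operatorname{Re}P_j|$ over it is at least $b^2/(25L)=R^{-1/3-o(1)}$.

Take $\tau=\pi/R$. Then $P_j(x+\tau)-P_j(x)=-2P_j(x)+O(L/R)$. The earlier terms of $f$ contribute $O(R^{-11/12})$ to $f(x+\tau)-f(x)$, and the later terms contribute $O(R^{-1})$. Therefore $\omega_1(\tau;I)\ge R^{-5/12-o(1)}$, and $H_1(I)\le5/12$.

It follows that $H_2(I)\le5/12<H_2(J)$. By (2), we also have $2-D(I)\le5/12<\alpha(0)$. ∎

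## Appendix D: Proof of Theorem 4

*Sufficiency.* If $\Lambda$ is bounded, every $f\in B_\Lambda$ is smooth and there is nothing to prove. Otherwise fix a small $\varepsilon>0$. By (C), all large points of $\Lambda$ lie in clusters $[\lambda_n,\lambda_n+\lambda_n^{-1+\varepsilon}]$, where $\lambda_n\in\Lambda$ and $\lambda_{n+1}\ge\lambda_n+\lambda_n^{1-\varepsilon}$.

There are $O(R^\varepsilon)$ clusters in $[R,2R]$. This gives (A), and also $\sum\lambda_n^{-2\varepsilon}<\infty$. For large $R$, the window $[R,R+\log R]$ meets at most one cluster. A polynomial $(u-u_0)^2$ then shows that $\kappa(R)\le2$, which gives (B).

Let $0<\gamma<h(y)$ and $3\varepsilon<\gamma$. With $\chi$ as in Appendix B, put

$$W_n=\lambda_n^{1-\varepsilon}/10,\qquad\psi_n(x)=e^{i\lambda_nx}\chi_{W_n}(x),\qquad f_n=f*\psi_n .$$

For large $n$, $\hat\psi_n$ equals 1 near the $n$th cluster and vanishes near the rest of $\pm\Lambda$. Also $\int\psi_n=0$, so

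$$|f_n(y)|\le\int|f(y-t)-f(y)|\,|\psi_n(t)|\,dt\le C\lambda_n^{-\gamma+\varepsilon}.$$

The function $e^{-i\lambda_nx}f_n(x)$ is uniformly bounded and has spectrum in $[0,\lambda_n^{-1+\varepsilon}]$. By Bernstein's inequality its derivative is $O(\lambda_n^{-1+\varepsilon})$. Hence

$$|f_n(x)|+\lambda_n^{-1}|f_n'(x)|\le C\lambda_n^{-\gamma+\varepsilon}(1+|x-y|).$$

On any interval, the $(\gamma-3\varepsilon)$-Hölder norm of $f_n$ is therefore $O(\lambda_n^{-2\varepsilon})$. So $\sum2\operatorname{Re}f_n$, taken over large $n$, converges in these norms and as a tempered distribution. Its difference from $f$ has compact spectrum and is smooth.

We conclude that $H_\infty(I)\ge h(y)$ for every $I$ and $y$. Trivially $h(y)\ge H_\infty([y-1,y+1])$. Hence all the numbers $H_\infty(I)$ and $h(y)$ coincide, and Lemma 1 gives $\alpha=h$.

*Necessity.* If (C) fails, there are $\varepsilon\in(0,1)$ and points $\lambda_j,\lambda_j+d_j\in\Lambda$ with $\lambda_j\to\infty$ and

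$$\lambda_j^{-1+\varepsilon}\le d_j\le\lambda_j^{1-\varepsilon}.$$

Pass to a subsequence with $\lambda_1\ge2$ and $\lambda_{j+1}\ge\lambda_j^{4/\varepsilon}$, along which either all $d_j\ge1$ or all $d_j<1$. Put $\mu_j=\lambda_j+d_j/2$ and

$$f(x)=\sum_j\lambda_j^{-\varepsilon/2}\sin(d_jx/2)\sin\mu_jx .$$

Then $f\in B_\Lambda$ and $f(0)=0$.

Fix $r>0$ and let $\tau=\pi/\mu_j$. Choose $x$ within $\tau$ of $\min(r/2,1/d_j)$ with $|\sin\mu_jx|=1$. For large $j$, the $j$th term contributes at least $c_r\lambda_j^{-\varepsilon/2}\min(1,d_j)$ in modulus to $f(x+\tau)-f(x)$. All other terms together contribute $O(\lambda_j^{-1+\varepsilon/4})$, which is negligible. By Lemma 1, $\alpha(0)\le\varepsilon/2$ in the first case and $\alpha(0)\le1-\varepsilon/2$ in the second.

On the other hand, for every $\theta\in[0,1]$,

$$|f(t)|\le|t|^\theta\sum_j\lambda_j^{-\varepsilon/2}d_j^\theta .$$

The series converges for some $\theta>\varepsilon/2$ in the first case, and for $\theta=1$ in the second. In both cases $h(0)>\alpha(0)$. ∎

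## References

1. K. M. Kolwankar, *Studies of fractal structures and processes using methods of the fractional calculus*, thesis, 1997, arXiv:chao-dyn/9811008.
2. K. M. Kolwankar and A. D. Gangal, Fractional differentiability of nowhere differentiable functions and dimensions, *Chaos* 6 (1996).
3. K. M. Kolwankar and J. Lévy Véhel, Measuring functions smoothness with local fractional derivatives, *Fract. Calc. Appl. Anal.* 4 (2001).
4. G. H. Hardy, Weierstrass's non-differentiable function, *Trans. Amer. Math. Soc.* 17 (1916).
5. J. L. Kaplan, J. Mallet-Paret and J. A. Yorke, The Lyapunov dimension of a nowhere differentiable attracting torus, *Ergodic Theory Dynam. Systems* 4 (1984).
6. T.-Y. Hu and K.-S. Lau, Fractal dimensions and singularities of the Weierstrass type functions, *Trans. Amer. Math. Soc.* 335 (1993).
7. W. Shen, Hausdorff dimension of the graphs of the classical Weierstrass functions, *Math. Z.* 289 (2018).
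8. H. Ren and W. Shen, A dichotomy for the Weierstrass-type functions, *Invent. Math.* 226 (2021).
9. P. Liu, Hausdorff dimension of graphs of Weierstrass-type functions, arXiv:2612.15169.
10. K. Barański, On the dimension of graphs of Weierstrass-type functions with rapidly growing frequencies, *Nonlinearity* 25 (2012).
11. F. Chamizo and A. Córdoba, Differentiability and dimension of some fractal Fourier series, *Adv. Math.* 142 (1999).
12. A. E. Ingham, Some trigonometrical inequalities with applications to the theory of series, *Math. Z.* 41 (1936).
13. M. E. Noble, Coefficient properties of Fourier series with a gap condition, *Math. Ann.* 128 (1954).
14. J.-P. Kahane, Lacunary Taylor and Fourier series, *Bull. Amer. Math. Soc.* 70 (1964).
15. M. Izumi and S. Izumi, On lacunary Fourier series, *Proc. Japan Acad.* 41 (1965).
16. S. Jaffard, Pointwise and directional regularity of nonharmonic Fourier series, *Appl. Comput. Harmon. Anal.* 28 (2010).
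17. C. A. Berenstein and B. A. Taylor, A new look at interpolation theory for entire functions of one variable, *Adv. Math.* 33 (1979).
18. T. Erdélyi, Inequalities for exponential sums, arXiv:1602.02315.
19. S. G. Samko, A. A. Kilbas and O. I. Marichev, *Fractional Integrals and Derivatives*, Gordon and Breach, 1993.
20. K. Falconer, *Fractal Geometry*, 2nd ed., Wiley, 2003.
21. P. Turán, *On a New Method of Analysis and its Applications*, Wiley, 1984.
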